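# Growth Laws for Bedform Unification in Discrete Models of Subaqueous Ripples

Claude

*Autonomous unpublished manuscript*

**Abstract:** Simulations of toy models of sediment transport show ripples growing by bedform unification. I prove the growth law for a class of stochastic, sediment-conserving models in which ripple faces stay straight. If sediment crosses each crest at unit mean rate in parcels of volume (ripple height)$^\gamma$, $0\le\gamma\le1$, then wavelength and amplitude are bounded above and below by multiples of $t^{1/(4-\gamma)}$ until they reach the size of the system. Single-grain transport gives $t^{1/4}$. Without noise the models are integrable and no ripples merge.

Running Title: "Growth Laws for Bedform Unification"

## 1. Introduction

A current running over level sand soon covers it with small ripples, which then become fewer and larger. Raudkivi and Witte [1990] attributed this growth to "bedform unification": small ripples travel faster than large ones, catch them and are absorbed. Tufillaro [1993] found the process in simulations of lattice models built from random scouring, deposition and avalanches. His main observation was that unification selects the wavelength whatever the details of the rules. He gave neither a proof nor a rate.

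Here I prove a quantitative form of that observation for models in which the faces of the ripples straighten immediately after each transport event. Unification always occurs, and at each time it selects one length scale for both wavelength and amplitude. This scale grows as a power of time and saturates only at the system size. The exponent depends on how parcel volume scales with ripple size, and on no other detail within the class. Straight faces are an assumption. I do not prove the same law for Tufillaro's own automaton, whose avalanches spread at a finite speed.

Sec. 2 reviews earlier growth laws and Sec. 3 defines the models. Sec. 4 states and proves the theorem and extends it to an automaton with integer heights. Sec. 5 shows that the corresponding erosion equation produces no unification.

## 2. Ripple Interactions and Known Growth Laws

Colliding bedforms can merge, or they can exchange sediment and separate. Both outcomes appear in Tufillaro's simulations, in the continuum simulations of Prigozhin [1999], who noted soliton-like encounters, and in recent flume and automaton studies [Jarvis et al., 2022, 2023].

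The closest analytical work concerns mass transfer models, which describe each ripple by one number and identify its length with its mass. Werner and Gillespie [1993] took the speed inversely proportional to the size and found noise-driven logarithmic growth in a mean-field treatment. Hellén and Krug [2002] extended this law to other decreasing rates by a quasi-static approximation checked against simulation. Their model is exactly solvable when the rate does not depend on size. For crystal mounds, Tang et al. [1998] estimated noise-driven exponents by comparing the fluctuation of a mound's volume with the volume itself.

The standard rigorous method for coarsening [Kohn and Otto, 2002] bounds the rate from one side and on time average. I know of no earlier matching bounds for a ripple model whose speeds decrease with size.

The proof below borrows Kohn and Otto's scheme of combining dissipation and interpolation inequalities. It also uses the integrability of the Volterra lattice [Kac and van Moerbeke, 1975], and the device of integrating the logarithm of a spectral invariant over its parameter [Killip et al., 2018]. The step that makes these apply to ripples is Lemma 1: transport noise decreases the invariant on average.

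## 3. Discrete Models with Straight Faces

The bed is a continuous height $h(x)$ with slopes $\pm1$ on a ring of length $L$. Other angles follow by a shear and a vertical stretch. The $n$ straight pieces, or faces, are numbered cyclically downstream and have horizontal lengths $H_k$. Rising (stoss) and falling (lee) faces alternate, and each kind has total length $L/2$.

Near a lee $k$ I write
$$(b^-,a,b,a',b^+)=(H_{k-2},\ldots,H_{k+2}),\qquad \ell_k=b^-+a+b+a'+b^+ .$$
Crest $k$ is the top of lee $k$. A primed sum or product runs over the lees.

To *shift* face $k$ by $s$ is to translate it downstream so that $H_{k-1}$ gains $s$ and $H_{k+1}$ loses $s$. The face sweeps out a parallelogram of area $2sH_k$. I take area 2 as the volume of one grain.

When a parcel of $v$ grains crosses crest $k$, it is scoured evenly from the stoss and deposited evenly on the lee. The stoss shifts by $\beta$ and then the lee shifts by $\alpha$, where
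$$\beta=\frac va,\qquad \alpha=\frac v{b-\beta}.\tag{1}$$
Thus $(b^-,a,b,a')\to(b^-+\beta,\ a+\alpha,\ b-\beta,\ a'-\alpha)$, and sediment is conserved. The shift $\alpha$ increases with $v$ and equals $a'$ at
$$v_k^*=\frac{aba'}{a+a'}<ab .$$
A parcel of this volume buries the next stoss, and two ripples become one.

Fix $0\le\gamma\le1$ and $K\ge1$. A transport rule assigns to each crest a load $u_k$, which may be any measurable function of the whole bed satisfying
$$K^{-1}\max(1,b)^\gamma\le u_k\le K\max(1,b)^\gamma.\tag{2}$$
The case $\gamma=0$ includes single grains, and $\gamma=1$ describes avalanches about one grain thick.

Call crest $k$ *critical* if $2u_k\ge v_k^*$. The parcel volume is $v_k=v_k^*$ at a critical crest and $v_k=u_k$ otherwise. Parcels cross crest $k$ at rate $1/v_k$.

The mean flux is therefore one at every crest and zero in every trough, so ripple speed is inversely proportional to size. This mimics Tufillaro's rule, in which rising sites are scoured with a fixed probability and the grains are carried a short way. The process is stopped at the *unification time* $T$ when $n=2$, since a lone ripple only translates.

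Let $\alpha_k$ be the shift (1) for $v=v_k$, and put $g(b)=\max(1,b)^\gamma/b$, a nonincreasing function. At a critical crest $\alpha_k=a'$. At any other crest $\alpha_k<a'$ and $\beta<b/2$, so
$$K^{-1}g(b)\le\alpha_k\le2Kg(b).\tag{3}$$

Non-merging moves have rate at most $K$ per crest, and there are fewer than $n(0)/2$ mergers. The number of moves in a bounded time thus has finite mean. Dynkin's formula for the generator $\mathcal L$ therefore holds for bounded functions of the bed.

The wavelength $\lambda$ and amplitude $W$ are defined by
$$\lambda=\frac{2L}n,\qquad W^2=\frac VL,\qquad V=\int(h-\bar h)^2dx,$$
where $\bar h$ is the mean height. A face contributes at least $H_k^3/12$ to $V$, so
$$\sum_kH_k^3\le12V,\qquad\text{and by convexity}\qquad\lambda^2\le48W^2.\tag{4}$$
I call a bed *flat* if $n\le L$ and $W\le1$. An example is the zigzag with all $H_k=1$.

## 4. Estimates Showing Self-Organization

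Put $z=4-\gamma$. The positive constants $c$ and $C$ depend only on $\gamma$ and $K$, and may change from line to line.

**Theorem.** *Start from any flat bed, with any rule satisfying (2).*

*(a) For $1\le t\le L^z$,*
$$c\,t^{1/z}\le\mathbb E\lambda(t)\le Ct^{1/z},\qquad c\,t^{1/z}\le\mathbb EW(t)\le Ct^{1/z}.$$

*(b) For the same $t$ and $0<\varepsilon<1$, the expected fraction of the ring covered by faces with lengths outside $[\varepsilon t^{1/z},\,t^{1/z}/\varepsilon]$ is at most $C\varepsilon$.*

*(c) For $L\ge C$, the unification time satisfies $cL^z\le\mathbb ET\le CL^z$.*

The proof uses a decreasing quantity that forces ripples to disappear and that also limits the growth of $V$. In the four lemmas $n\ge4$.

For $\kappa>0$ define
$$X=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad Y=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},$$
$$A(s)=I+\kappa sX,\qquad B(s)=I+\kappa sY.$$
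Let $T_k=A(H_k)$ for a stoss and $T_k=B(H_k)$ for a lee, and set
$$\Delta(\kappa)=\operatorname{tr}(T_1\cdots T_n),\qquad Q_k=T_{k+1}\cdots T_{k-1},\qquad J_k=(Q_k)_{21}.$$
Here $Q_k$ is the cyclic product of all faces except $k$. Since $A(s)A(s')=A(s+s')$, and likewise for $B$, deleting a face of zero length does not change $\Delta$. The formulas below therefore include mergers.

**Lemma 1.**
$$\mathcal LV=2{\sum}'\alpha_k,\qquad\mathcal L\Delta\le-\kappa^3{\sum}'\alpha_kJ_k .$$

*Proof.* Let $y_k$ be the height of the midpoint of face $k$, so that $y_k-y_{k-1}=(a-b)/2$ at a lee. A move removes area $2v$ with centroid at height $y_{k-1}-\beta/2$. It adds the same area with centroid at height $y_k-\beta/2+\alpha/2$. The change in $V$ is twice the change in the first moment of area, namely $2v(a-b+\alpha)$. Multiply by the rate $1/v$ and sum. Since $\sum'(a-b)=0$, the first formula follows.

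A shift conjugates the matrix of its face:
$$\begin{aligned}A(s)B(b)A(-s)&=B(b)+\kappa^2bs\,\sigma-\kappa^3bs^2X,\\ B(s)A(a)B(-s)&=A(a)-\kappa^2as\,\sigma-\kappa^3as^2Y.\end{aligned}\tag{5}$$
A move replaces $A(a)B(b)$ by $B(\beta)A(a+\alpha)B(b-\beta)A(-\alpha)$. By (5) and $v=a\beta=(b-\beta)\alpha$, the difference is
$$\kappa^2v\,[A(a)\sigma-\sigma B(b)]-\kappa^3v\alpha X-\kappa^4v(v+\alpha\beta)YX .$$
Multiply by the product of the other $n-2$ matrices, which has nonnegative entries, and take the trace. With $G_k=\operatorname{tr}(\sigma Q_k)$, the change in $\Delta$ is at most
$$v\,[\kappa^2(G_k-G_{k-1})-\kappa^3\alpha J_k].$$

Now $\sigma T_k+T_k\sigma=2\sigma$ for every face. Hence $2G_k=S_k+S_{k+1}$, where $S_k=\operatorname{tr}(\sigma T_kQ_k)$. The alternating sum around the ring then vanishes:
$${\sum}'(G_k-G_{k-1})=0.\tag{6}$$
Multiplying by the rates and summing gives the second formula. ∎

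Define
$$\Phi=\int_0^\infty\kappa^{-3/2}\log\frac{\Delta(\kappa)}2\,d\kappa,$$
and, at each lee,
$$\mu_k=\min(b^-a,\ ab,\ ba',\ a'b^+),\qquad w_k=\frac{\mu_k^{1/4}}{4aba'}.$$
Put $D=\sum'\alpha_kw_k$.

**Lemma 2.** $\ 0\le\Phi\le2\pi\sqrt{nL}\ $ *and* $\ \mathcal L\Phi\le-D$.

*Proof.* The diagonal entries of the product are at least one, and $T_k$ has maximal row sum $1+\kappa H_k$. Thus
$$2\le\Delta\le2\prod_k(1+\kappa H_k)\le2(1+\kappa L/n)^n.$$
The first claim follows from $\int_0^\infty x^{-3/2}\log(1+x)\,dx=2\pi$.

At a lee write $Q_k=A(a')PA(a)$, so that $J_k=P_{21}$. The product $P$ begins with $B(b^+)$ and ends with $B(b^-)$. These are the same factor when $n=4$. Its second row is therefore at least $\kappa b^+$ times its first, and its first column is at least $\kappa b^-$ times its second:
$$P_{11}\le\frac{J_k}{\kappa b^+},\qquad P_{22}\le\frac{J_k}{\kappa b^-},\qquad P_{12}\le\frac{J_k}{\kappa^2b^-b^+}.$$
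Also
$$\begin{aligned}\Delta&=\operatorname{tr}[A(a)B(b)A(a')P]\\&=(1+\kappa^2ab)P_{11}+(\kappa a+\kappa a'+\kappa^3aba')P_{21}+\kappa bP_{12}+(1+\kappa^2ba')P_{22}.\end{aligned}$$
Let $x_1,\ldots,x_4$ be the reciprocals of $\kappa^2b^-a$, $\kappa^2ab$, $\kappa^2ba'$, $\kappa^2a'b^+$. Then
$$\frac{\Delta}{\kappa^3aba'J_k}\le1+x_1+x_2+x_3+x_4+x_1x_3+x_1x_4+x_2x_4 ,$$
which is at most 8 for $\kappa\ge\mu_k^{-1/2}$. Consequently
$$\int_0^\infty\kappa^{3/2}\frac{J_k}\Delta\,d\kappa\ge\frac1{8aba'}\int_{\mu_k^{-1/2}}^\infty\kappa^{-3/2}d\kappa=w_k .$$
By concavity $\mathcal L\log\Delta\le\mathcal L\Delta/\Delta$. Integrating Lemma 1 completes the proof. ∎

**Lemma 3.** *If $n\le L$, then $D\ge cL\,(n/L)^{z+1/2}$.*

*Proof.* Critical or not, every crest has
$$\alpha_k/a'\ge\min\big(1,\,K^{-1}b^{\gamma-1}/a'\big)\ge K^{-1}(1+\ell_k)^{\gamma-2}.$$
Each of the four products defining $\mu_k$ is at most $\ell_k^2$, so
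$$\mu_k\ge(b^-a)(ab)(ba')(a'b^+)\,\ell_k^{-6}.$$
When these numerators are multiplied over all lees, every face length occurs four times. Hence $\prod'\mu_k^{1/4}\ge\prod'ab\,\ell_k^{-3/2}$. Since $\alpha_kw_k=(\alpha_k/a')\,\mu_k^{1/4}/(4ab)$, the factors $ab$ cancel:
$${\prod}'\alpha_kw_k\ge{\prod}'(4K)^{-1}(1+\ell_k)^{\gamma-7/2}.$$
The average of $1+\ell_k$ over the lees is $1+5L/n\le6L/n$. Applying the arithmetic-geometric mean inequality to both products gives
$$D\ge\frac n{8K}\Big(\frac n{6L}\Big)^{7/2-\gamma}.\qquad∎$$

Let $m$ be the total rate of mergers, that is, the sum of $1/v_k$ over the critical crests.

**Lemma 4.** *For every $\Lambda\ge1$,*
$$\mathcal LV\le C\big[\Lambda^{5/2}D+\Lambda^3m+\Lambda^{\gamma-1}n+\Lambda^{-z}V\big].$$

*Proof.* By Lemma 1 it suffices to bound $\sum'\alpha_k$. At lee $k$ put $M=\max(\Lambda,\ell_k)$, and call the lee *fast* if $\alpha_k>2KM^3\Lambda^{-z}$. By (4), the lees that are not fast contribute at most $C(\Lambda^{\gamma-1}n+\Lambda^{-z}V)$.

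For a fast lee, $\alpha_k\le a'\le M$ gives $M<\Lambda^{z/2}$. Since $(1+\gamma)(4-\gamma)\le6$, it follows that $M^{1+\gamma}\le\Lambda^3$. I divide the fast lees into three groups.

*(i) Some crest $j\in\{k-2,k,k+2\}$ is critical.* Then $v_j\le2u_j\le2KM^\gamma$, so
$$\alpha_k\le M\le2K\Lambda^3/v_j.$$
This group contributes at most $6K\Lambda^3m$.

For the remaining fast lees, (3) applies at $k$ and $k\pm2$. It gives $g(b)>M^3\Lambda^{-z}\ge g(\Lambda)$. Hence $b<\Lambda$ and $g(b)\le\Lambda^\gamma/b$, so that
$$1/b>M^3\Lambda^{-4}.\tag{7}$$
There is also a constant $\Gamma\ge1$ with $g(b/\Gamma)\ge8K^2g(b)$ at these lees. For $\gamma<1$ take $\Gamma^{1-\gamma}=8K^2$. For $\gamma=1$ take $\Gamma=8K^2$, noting that $g(b)>g(\Lambda)=1$ forces $b<1$.

*(ii) A neighboring lee $j=k\pm2$ has $H_j<b/\Gamma$.* Then (3) gives $\alpha_j\ge4\alpha_k$. Each $j$ serves at most two values of $k$, so this group contributes at most $\frac12\sum'\alpha_j$. That term is absorbed on the left.

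*(iii) Both $b^-$ and $b^+$ are at least $b/\Gamma$.* Then $\mu_k\ge b\min(a,a')/\Gamma$, and by (7),
$$w_k\ge c\,b^{-3/4}M^{-7/4}\ge c\,M^{1/2}\Lambda^{-3}\ge c\,\Lambda^{-5/2}.$$
This group contributes at most $C\Lambda^{5/2}D$. ∎

*Proof of the Theorem.* Let $\rho(t)=n(t)/L$ for $t<T$, and set $\rho=D=m=0$ from time $T$ on. Then $\rho$ is nonincreasing and at most one.

*Step 1: ripples disappear.* Put $\varphi(t)=\mathbb E[\Phi(t)\mathbf 1_{t<T}]/L$. Since $\Phi\ge0$, the indicator only lowers the drift. Lemmas 2 and 3 give
$$\varphi\le2\pi\,\mathbb E\rho^{1/2},\qquad\varphi'\le-\mathbb ED/L\le-c\,\mathbb E\rho^{z+1/2}.$$
By Jensen's inequality $\varphi'\le-c\varphi^{2z+1}$, so $\varphi(t)\le Ct^{-1/(2z)}$. Integrate the bound on $\varphi'$ over $[t/2,t]$ and use the monotonicity of $\rho$. This gives
$$\mathbb E\rho(t)^{z+1/2}\le Ct^{-1-1/(2z)},\qquad\text{hence}\qquad\mathbb E\rho(t)\le Ct^{-1/z}.\tag{8}$$

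*Step 2: the amplitude grows no faster.* Put $\Omega(t)=\mathbb EW(t)^2$, which is nondecreasing by Lemma 1. After time $s$, the integral of $\mathbb ED/L$ is at most $\varphi(s)$. The integral of $\mathbb Em/L$ is at most $\mathbb E\rho(s)/2$, because each merger removes two faces. For $s<t$, Lemma 4 therefore yields
$$\Omega(t)-\Omega(s)\le C_0\Big[\Lambda^{5/2}\varphi(s)+\big(\Lambda^3+(t-s)\Lambda^{\gamma-1}\big)\mathbb E\rho(s)+(t-s)\Lambda^{-z}\Omega(t)\Big],$$
with $C_0$ depending only on $\gamma$ and $K$.

Choose $\omega\ge1$ with $C_0\omega^{-z}\le1/5$. On the interval $[0,1]$, taking $\Lambda=\omega$ gives $\Omega(1)\le C$. On $[t,2t]$ with $t\ge1$, take $\Lambda=\omega t^{1/z}$. By Step 1 and $z+\gamma=4$, every term except the last is at most $Ct^{2/z}$. Thus
$$\Omega(2t)\le\tfrac54\Omega(t)+Ct^{2/z}.$$
Since $5/4<\sqrt2\le2^{2/z}$, iteration gives
$$\mathbb EW(t)^2\le Ct^{2/z},\qquad t\ge1.\tag{9}$$

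*Step 3: conclusions.* For $1\le t\le L^z$, (8) gives $\mathbb En/L\le\mathbb E\rho+2/L\le Ct^{-1/z}$. Jensen's inequality, (4) and (9) then give
$$c\,t^{1/z}\le\mathbb E\lambda\le\sqrt{48}\,\mathbb EW\le Ct^{1/z},$$
which is (a).

In (b), the short faces cover an expected fraction at most $\varepsilon t^{1/z}\mathbb En/L\le C\varepsilon$. The long faces cover an expected fraction at most $\varepsilon^2t^{-2/z}\,\mathbb E\sum H_k^3/L\le C\varepsilon^2$.

For (c), note that $\rho\ge4/L$ before time $T$. So (8) gives
$$\mathbb P(T>t)\le C(L^z/t)^{1+1/(2z)},$$
which integrates to the upper bound. A single ripple has $W^2=L^2/48$, so (9) gives $\mathbb P(T\le t)\le Ct^{2/z}/L^2$ for $t\ge1$. This is at most $1/2$ when $t$ is a small constant times $L^z$, which proves the lower bound. ∎

The theorem also covers rules that divide the unit flux among several loads satisfying (2). The generator of such a rule is an average of the generators above, and all four lemmas survive averaging.

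The argument applies as well to an automaton with integer heights. Let the $H_k$ be integers, and let each face shift by one at rate $1/H_k$ until $n=2$. A stoss then gives up a whole layer to the suspended load, and a lee receives one. The sediment in the bed is conserved on average.

**Corollary.** *For this automaton the Theorem holds with $z=3$.*

*Proof.* Equations (5) and (6) give $\mathcal L\Delta\le-\kappa^3\sum'J_k$. Hence Lemmas 2 and 3 and Step 1 hold with $\alpha_k=\gamma=K=1$.

A shift changes $\int h^2$ by $\pm4H_ky_k+2H_k$, with the plus sign for a lee. Summing with the rates gives $\mathcal L\int h^2=2n$. Since $\int h$ is a martingale, $\mathcal LV\le2n$. Thus
$$\Omega(t)\le1+2\int_0^t\mathbb E\rho\,ds\le Ct^{2/3},\qquad t\ge1.$$
This replaces Step 2, and Step 3 is unchanged. ∎

Cornell et al. [1991] predicted the same exponent for Ising domains that hop without bias at a rate inverse to their length.

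## 5. The Erosion Equation Without Noise

As the parcels shrink to zero, the mean shift rate of face $k$ tends to $1/H_k$. This motion solves the erosion equation $h_t=-q_x$ with a flux $q$ that is linear on each face, zero in the troughs and equal to 2 at the crests. The face lengths obey
$$\frac{dH_k}{dt}=\frac1{H_{k+1}}-\frac1{H_{k-1}}.\tag{10}$$
In the variables $U_k=1/(H_kH_{k+1})$ this is the integrable Volterra lattice,
$$\frac{dU_k}{dt}=U_k(U_{k-1}-U_{k+1}).$$

**Proposition.** *Under (10), the quantities $V$, $\Delta(\kappa)$ and $\prod H_k$ are constant, and no two ripples ever merge.*

*Proof.* The rates of change of $V$ and $\Delta$ are the terms of first order in $v$ in Lemma 1. These are $2\sum'(a-b)$ and $\kappa^2\sum'(G_k-G_{k-1})$, and both vanish. Also $d\log H_k/dt=U_k-U_{k-1}$, which sums to zero. Therefore $H_k(t)\ge L^{1-n}\prod_jH_j(0)>0$ for all $t$. ∎

Two ripples show what happens instead. Write their faces as $(d+x,\,d+y,\,d-x,\,d-y)$ with $d=L/4$. Then
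$$\dot x=-\frac{2y}{d^2-y^2},\qquad\dot y=\frac{2x}{d^2-x^2}.$$
The nonconstant orbits are the closed level curves of $(d^2-x^2)(d^2-y^2)$. The equations are invariant under $(x,y)\to(-x,-y)$, so after half a period the ripples have traded dimensions. This is an exact counterpart of the exchange without merging that Tufillaro observed between ripples of similar size.

The exponent now has a simple heuristic reading, in the manner of Tang et al. [1998]. Differences in speed bring ripples together in a time of order $\lambda^2$, but these encounters merge nothing. Meanwhile the volume crossing a crest fluctuates by $(\lambda^\gamma t)^{1/2}$. This reaches the ripple volume $\lambda^2$ at $t\sim\lambda^{4-\gamma}$, the time scale that the Theorem establishes.

In these models, then, unification is caused by the randomness of transport. A wavelength that saturates below the system size requires a further ingredient, such as a crest flux that depends on ripple height or the creation of new ripples.
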